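\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{prob}[dfn]{Problem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}

\title{Realizing Countable Groups in $\RR^4$ with a Single Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pawlikowski asked whether all finitely generated groups occur as fundamental
groups of compact metric spaces. Virk showed that every countable group
occurs, even for a path connected compact subset of $\RR^4$, and
Prze\'zdziecki shortened the argument. We give a simpler proof: all relations
are drawn as the graph of one path, the result is squeezed along the
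$\sin\frac1x$ curve, and one cone is attached. No special presentation of the
group is needed.
\end{abstract}

\maketitle

\section{Introduction}

A compact $CW$ complex has a finitely presented fundamental group, and one may
ask how much of this restriction survives for other compact spaces. Shelah
\cite{SH} showed that the fundamental group of a Peano continuum is either
finitely generated or uncountable. Pawlikowski \cite{Paw} reproved this and
raised the following question.

\begin{prob}[Pawlikowski]
Does each finitely generated group occur as the fundamental group of a
continuum?
\end{prob}

If metrizability is dropped, all groups of non-measurable cardinality can be
realized by compact Hausdorff spaces (Keesling and Rudyak \cite{Kee}), even by
path connected ones (Prze\'zdziecki \cite{Prze1}). The metric problem was
solved by Virk \cite{Virk}, who realized every countable group by a path
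connected compact subset of $\RR^4$. This is Theorem \ref{Realization} below.
He builds an oscillating surface for each generator, braids these surfaces
together, and fits in a disc for each relation.

The simplest earlier proof we know is due to Prze\'zdziecki \cite{Prze2}. He
first constructs a presentation whose relators are increasing words of length
at most three, with each generator in finitely many relators. The generators
become a compact fan of triangles, and each relator becomes a cell described
by its plane sections. The product of the fan with an interval is then trimmed,
generator by generator, so that passing to the closure does not change the
group.

Our proof needs neither the special presentation, nor the separate cells, nor
the trimming. Write the group as $F/N$, with $F$ the fundamental group of a
planar $1$-complex $B$, and run through all elements of $N$ along one path in
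$B$. The graph of this path is embedded in $B\times[1,\infty)$, however
complicated the words are. Together with a ray it forms a chain of circles,
and a cone over the chain kills $N$. Compactness is arranged beforehand by one
explicit embedding of a half-space, which does not depend on the group. The
only fundamental groups computed directly are those of two locally finite
$1$-complexes.

Several ingredients are borrowed. Both \cite{Virk} and \cite{Prze2} stretch
the generators along an interval and place different relations at different
heights. A compactification whose remainder cannot be reached by paths is the
idea of \cite{Kee}. Achieving this by a $\sin\frac1x$ oscillation, as in the
Warsaw circle, is the idea of Virk's Harmonic Vase, and the last step of our
proof is a direct substitute for his use of the universal Peano space.
Replacing a map by its graph to obtain an embedding is a standard device. What
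we add is the use of one path and one cone for all the relations; the same cone
also makes the space path connected.

\section{Construction}

Fix a countable group $G$. We write $\RR^3=\CC\times\RR$ and $I=[0,1]$. Two
textbook facts will be used \cite[Proposition 1A.2 and Theorem 1.20]{Hat}.
\begin{itemize}
\item The fundamental group of a connected $1$-complex is free. Given a
maximal tree, a basis is obtained by closing up, within the tree, each edge
that lies outside it.
\item (Seifert--van Kampen) Let a space be the union of open sets $U$ and $V$,
with $U$ and $U\cap V\neq\emptyset$ path connected and $V$ contractible. Then
its fundamental group is $\pi_1(U)$ modulo the normal closure of the image of
$\pi_1(U\cap V)$.
\end{itemize}

\subsection{Sine Tube}

We first squeeze a half-space into a thin tube around the $\sin\frac1x$ curve.

\begin{dfn}
Let $H:=\CC\times[1,\infty)$ and $J:=[-1,1]\times\{0\}$, both subsets of
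$\CC\times\RR$. The \textbf{Sine Tube} is the image of the map
$$
h\colon H\to\CC\times\RR,\qquad
h(z,t):=\Big(\sin\rho+\frac{z}{\rho^2},\ \frac1\rho\Big),
\quad\text{where }\rho:=|z|+t.
$$
\end{dfn}

\begin{prop}\label{Tube}
The map $h$ has the following properties:
\begin{enumerate}
\item it is an embedding, and its image misses $J$;
\item $h(S)\cup J$ is compact for every closed $S\subset H$;
\item no path in $h(H)\cup J$ meets both $h(H)$ and $J$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $(w,s)=h(z,t)$ then $s>0$, and the formulas $\rho=1/s$,
$z=\rho^2(w-\sin\rho)$, $t=\rho-|z|$ give a continuous inverse.

(ii) Since $|z|\leq\rho$, the point $h(z,t)$ lies within $2/\rho$ of
$(\sin\rho,0)\in J$. Take a sequence in $h(S)$. If $\rho$ is bounded along it,
it lies in the image of a compact subset of $S$. Otherwise a subsequence
approaches the compact set $J$. In both cases a subsequence converges in
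$h(S)\cup J$.

(iii) Otherwise, starting in $h(H)$ and stopping on first reaching the closed
set $J$, we get a path $\alpha$ with $\alpha([0,1))\subset h(H)$ and
$\alpha(1)\in J$. Along $\alpha|_{[0,1)}$ the number $\rho=1/s$ varies
continuously and tends to infinity, so $\sin\rho$ takes both values $\pm1$ at
times arbitrarily close to $1$. By the estimate in (ii), $\alpha(1)$ equals
both $(1,0)$ and $(-1,0)$, which is absurd.
\end{proof}

\subsection{Drawing the relations}

Let $B\subset\CC$ be the ray $[0,\infty)$ together with the circles of radius
$\frac13$ that touch it from above at $1,2,3,\ldots$. This is a closed subset
of $\CC$ and a locally finite $1$-complex. The group $F:=\pi_1(B,0)$ is free of
countably infinite rank, so $G\cong F/N$ for some normal subgroup $N$. List
all elements of $N$ as $r_1,r_2,\ldots$, allowing repetitions.

Represent $r_n$ by a loop, parameterized by $[n,n+1]$, that goes straight from
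$0$ to $1$, travels in $B\setminus[0,1)$, and goes straight back to $0$.
Together these loops form a continuous map $\gamma\colon[1,\infty)\to B$ such
that $\gamma(t)=0$ exactly when $t$ is an integer. Put
$$
Y:=B\times[1,\infty),\qquad
A:=\big(\{0\}\times[1,\infty)\big)\cup\{(\gamma(t),t)\mid t\geq1\}.
$$

\begin{lemma}\label{Relations}
The sets $A\subset Y$ are closed in $H$ and path connected. The projection
$Y\to B$ identifies $\pi_1(Y)$ with $F$, and the image of $\pi_1(A)$ with $N$.
\end{lemma}

\begin{proof}
The claims about $Y$ are clear. The set $A$ is the union of a ray and the
graph of $\gamma$. Both are closed, and they meet exactly at the points
$(0,n)$, $n=1,2,\ldots$. Thus $A$ is a connected, locally finite $1$-complex
in which the ray is a maximal tree. The remaining edges are the graphs of the
loops $\gamma|_{[n,n+1]}$. The projection sends the tree to $0$ and the $n$th
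of these edges to a loop representing $r_n$. So the image of $\pi_1(A,(0,1))$
is generated by the $r_n$, and hence equals $N$.
\end{proof}

\subsection{Final construction}

Regard $\RR^3$ as $\RR^3\times\{0\}\subset\RR^4$ and let $v:=(0,0,0,1)$. For
$S\subset\RR^3$ let $CS$ be the union of the segments from $v$ to the points
of $S$.

\begin{thm}[Virk]\label{Realization}
Every countable group $G$ is isomorphic to the fundamental group of a compact
path connected subspace of $\RR^4$, namely
$$
X_G:=h(Y)\cup C\big(h(A)\cup J\big).
$$
\end{thm}

\begin{proof}
By Proposition \ref{Tube}(ii), $X_G$ is the union of the compact set
$h(Y)\cup J$ and the cone over a compact set, so it is compact. It is also the
union of $X:=h(Y)\cup Ch(A)$ and the triangle $T:=CJ$. These two sets are path
connected and $X\cap T=\{v\}$, so $X_G$ is path connected.

\medskip
\noindent\textbf{The cone kills $N$.}
Cover $X$ by the open sets $U:=X\setminus\{v\}$ and $V:=X\setminus h(Y)$.
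Sliding along the segments of the cone deformation retracts $U$ onto
$h(Y)\cong Y$, and contracts $V$ to $v$. Moreover $U\cap V\cong A\times(0,1)$,
and the retraction of $U$ restricts on this set to the projection onto
$A\subset Y$. The Seifert--van Kampen theorem and Lemma \ref{Relations} give
$\pi_1(X)\cong F/N\cong G$.

\medskip
\noindent\textbf{The triangle changes nothing.}
Central projection from $v$ to $\RR^3$ maps $X\setminus\{v\}$ into $h(H)$ and
$T\setminus\{v\}$ into $J$. By Proposition \ref{Tube}(iii), a path in
$X_G\setminus\{v\}$ that starts in $T$ therefore stays in $T$.

Let $f\colon I^k\to X_G$ be continuous. Each point of
$f^{-1}(T\setminus\{v\})$ has a path connected neighborhood that misses
$f^{-1}(v)$, and we have just seen that $f$ maps this neighborhood into
$T\setminus\{v\}$. So $f^{-1}(T\setminus\{v\})$ is open, and its complement
$f^{-1}(X)$ is closed. Since $f^{-1}(T)$ is closed as well, the formulas
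$$
f_s(q):=\begin{cases}
f(q) & \text{if } f(q)\in X,\\
(1-s)f(q)+sv & \text{if } f(q)\in T
\end{cases}
\qquad (s\in I)
$$
paste to a continuous homotopy in $X_G$. It pushes $f$ into $X$ and is
stationary on $f^{-1}(X)$. Applied to loops ($k=1$), this shows that
$\pi_1(X,v)\to\pi_1(X_G,v)$ is surjective. Applied to homotopies between loops
in $X$ ($k=2$), it shows that this map is injective. Hence
$\pi_1(X_G)\cong G$.
\end{proof}

\end{document}
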